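\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{{\mathbb E}}

\title{\bf A short proof of the loglog convergence criterion for $\sum c_k f(n_kx)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be periodic, with mean zero and bounded variation. Berkes proved that $\sum c_k^2(\log\log k)^\gamma<\infty$ implies the almost everywhere convergence of $\sum c_kf(n_kx)$ if $\gamma>4$, but not if $\gamma<2$. Lewko and Radziwi{\l}{\l} later obtained convergence for $\gamma>2$. We give a short proof of the positive and the negative statement which needs no previous result on GCD sums. The argument also yields more: convergence holds for $\gamma=2$, and no weight $o((\log\log k)^2)$ is sufficient, even when $n_k=k$.
\end{abstract}

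\section{Introduction}

Consider a measurable $f:{\mathbb R}\to{\mathbb R}$ with
\begin{equation}\label{f}
f(x+1)=f(x),\qquad \int_0^1 f(x)\,dx=0,\qquad \int_0^1f^2(x)\,dx<\infty,
\end{equation}
and positive integers $n_1<n_2<\dots$. We ask for which real coefficients the series
\begin{equation}\label{series}
\sum_{k=1}^\infty c_kf(n_kx)
\end{equation}
converges almost everywhere. The condition $\sum c_k^2<\infty$ is enough for trigonometric series (Carleson \cite{ca}), and hence for every $f$ with an absolutely convergent Fourier series (Gaposhkin \cite{gap}). It is not enough for all $f$ of bounded variation (Nikishin \cite{ni}). For this class Berkes \cite[Theorem 1]{be}, refining work of Aistleitner and Seip, showed that
\begin{equation}\label{gamma}
\sum_{k=1}^\infty c_k^2(\log\log k)^\gamma<\infty
\end{equation}
is sufficient if $\gamma>4$, and that for $0<\gamma<2$ it is insufficient for $f(x)=x-[x]-1/2$ and a suitable $(n_k)$; see also \cite{abs}. (We read $\log\log k$ as $1$ for $k\le15$.) Weber \cite{we} slightly weakened the sufficient condition for $n_k=k$. Lewko and Radziwi{\l}{\l} \cite{lr} then reached every $\gamma>2$, with what is, as far as we know, the simplest proof so far. The aim of this note is to give a simpler proof of the following statement, which contains these results.

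\medskip\noindent
{\bf Theorem 1.} {\it If $f$ satisfies (\ref{f}) and is of bounded variation on $[0,1]$, and if
\begin{equation}\label{cond}
\sum_{k=1}^\infty c_k^2(\log\log k)^2<\infty,
\end{equation}
then (\ref{series}) converges a.e.\ for every increasing sequence $(n_k)$ of positive integers. Conversely, if $0\le w(k)=o((\log\log k)^2)$, then there are real $c_k$ with $\sum c_k^2w(k)<\infty$ such that $\sum c_k\psi(kx)$ diverges a.e., where $\psi(x)=x-[x]-1/2$.}

\medskip
We have not found in the literature either the case $\gamma=2$ or the a.e.\ divergence for $n_k=k$ in this range of weights. For the failure of $L^2$ convergence with $n_k=k$ and $\gamma<2$, see \cite{absw,hi}.

The proof of convergence borrows its plan from \cite{lr}. The frequencies of $f$ are split according to whether they have a prime factor larger than a power of $\log k$. Carleson's theorem handles one part, while a high moment of a Dirichlet series and the Rademacher--Menshov argument handle the other. In \cite{lr} the second part rests on moment estimates for a random Euler product, a resulting spectral version of G\'al's theorem \cite{gal} on GCD sums, and a further moment estimate for sums over primes. We remove the small primes first, and all of this is then replaced by one application of H\"older's inequality and a trivial divisor bound (Lemma 1). The small primes are put back by averaging over an \emph{increasing} random sequence of dilations (Lemma 3). This treats the whole series at once, which is why the exponent $2$ is attained.

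The counterexample of \cite{be} uses G\'al's lower bound, an approximation of lacunary blocks by independent random variables, and the Berry--Esseen theorem. We keep G\'al's idea of summing over the divisors of a highly composite number, but estimate the sum directly, and replace the other two tools by the classical device of random signs (see \cite{ka}).

Theorem 1 also controls the growth of $\sum_{k\le N}f(n_kx)$.

\medskip\noindent
{\bf Theorem 2.} {\it Let $f$ and $(n_k)$ be as in the first part of Theorem 1, and let $\varphi>0$ be non-decreasing with $\sum_{k\ge1}1/(k\varphi(k)^2)<\infty$. Then
$$
\sum_{k=1}^Nf(n_kx)=o\big(\sqrt N\,\varphi(N)\log\log N\big)\qquad\text{a.e.}
$$}

In \cite[Theorem 2]{be} the last factor is $(\log\log N)^2$. The choice $\varphi(N)=(\log N)^{1/2}(\log\log N)^{1/2+\e}$ for large $N$ gives the bound of \cite{lr}.

\section{Proofs}

We write $e(x)=e^{2\pi ix}$ and $\|\cdot\|$ for the $L^2(0,1)$ norm; constants implied by $\ll$ are absolute. As in the earlier proofs, we use the Carleson--Hunt inequality \cite{ca,hu}: for positive integers $m_1<m_2<\dots$ and complex $d_k$,
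\begin{equation}\label{ch}
\Big\|\sup_N\Big|\sum_{k\le N}d_ke(m_kx)\Big|\,\Big\|^2\ll\sum_k|d_k|^2.
\end{equation}
From the theory of primes we need only Mertens' bound $\prod_{p\le y}(1-1/p)^{-1}\ll\log 2y$, $y\ge 1$.

For $q=1,2,\dots$ let $A_q$ be the set of integers $a\ge1$ with no prime factor $>q^6$, and $B_q$ the set of integers $b>1$ with no prime factor $\le q^6$. Let ${\cal C}_q$ be the class of $L^2$ functions
$$
r(x)=\sum_{b\in B_q}\beta_be(bx),\qquad|\beta_b|\le1/b.
$$

\medskip\noindent
{\bf Lemma 1.} {\it Let $r\in{\cal C}_q$, let $m_k$ $(k\in I)$ be at most $2^q$ distinct positive integers, and let $d_k$ be complex. Then
$$
\Big\|\sum_{k\in I}d_kr(m_kx)\Big\|^2\le3q^{-4}\sum_{k\in I}|d_k|^2.
$$}

\noindent{\bf Proof.}
We may assume that $\sum|d_k|^2=1$ and, by $L^2$ approximation, that only finitely many $\beta_b$ are non-zero. Write $\langle u\rangle=\lim_{T\to\infty}T^{-1}\int_0^Tu(t)\,dt$, so that $\langle|\sum u_mm^{it}|^2\rangle=\sum|u_m|^2$ for finite sums. Put
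$$
D(t)=\sum_{k\in I}|d_k|\,m_k^{it},\qquad G(t)=\sum_{b\in B_q}|\beta_b|\,b^{it}.
$$
By Parseval's formula, the quantity to be estimated is
$$
\sum_m\Big|\sum_{bm_k=m}\beta_bd_k\Big|^2\le\langle|GD|^2\rangle.
$$
We have $\langle|D|^2\rangle=1$, and $|D|^2\le2^q$ by Cauchy--Schwarz. Hence H\"older's inequality with the weight $|D|^2$ gives
$$
\langle|GD|^2\rangle^q\le\langle|G|^{2q}|D|^2\rangle\le2^q\langle|G^q|^2\rangle.
$$
If $m^{it}$ occurs in $G^q$, then $m\in B_q$ and $m>q^{6q}$. Let $m$ have $s$ prime factors, counted with multiplicity. Then $m>q^{6s}$, so $m$ has at most $q^s\le m^{1/6}$ ordered factorizations into $q$ factors, and each contributes at most $1/m$ to the coefficient of $m^{it}$. Therefore
$$
\langle|G^q|^2\rangle\le\sum_{m>q^{6q}}m^{-5/3}\le\tfrac32\,q^{-4q},
$$
and the lemma follows on taking $q$-th roots. \hfill$\square$

\medskip
Let $\Delta_q=\{k:2^{q-1}\le k<2^q\}$, and define $q(k)$ by $k\in\Delta_{q(k)}$.

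\medskip\noindent
{\bf Lemma 2.} {\it For $q\ge1$ let $h_q(x)=\theta_qe(x)+r_q(x)$, where $|\theta_q|\le1$ and $r_q\in{\cal C}_q$. Then (\ref{ch}) remains true with $h_{q(k)}(m_kx)$ in place of $e(m_kx)$.}

\medskip\noindent{\bf Proof.}
The terms $\theta_{q(k)}e(m_kx)$ are covered by (\ref{ch}). For $I\subset\Delta_q$ put $U_I(x)=\sum_{k\in I}d_kr_q(m_kx)$. For $0\le i<q$ let ${\cal P}_{q,i}$ be the partition of $\Delta_q$ into intervals of length $2^i$. An initial segment of $\Delta_q$ is a disjoint union of such intervals, with at most one for each $i$. Thus
$$
\sup_N\Big|\sum_{k\le N}d_kr_{q(k)}(m_kx)\Big|\le\sum_{q=1}^\infty\sum_{i=0}^{q-1}\Big(\sum_{I\in{\cal P}_{q,i}}|U_I(x)|^2\Big)^{1/2}.
$$
By Lemma 1 and Cauchy--Schwarz, the norm of the right side is at most
$$
\sum_{q=1}^\infty\frac{\sqrt3}{q}\Big(\sum_{k\in\Delta_q}|d_k|^2\Big)^{1/2}\ll\Big(\sum_k|d_k|^2\Big)^{1/2}.\eqno\square
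$$

\medskip\noindent
{\bf Lemma 3.} {\it Let $f$ satisfy (\ref{f}) and have total variation $V<\infty$ on $[0,1]$. For all positive integers $n_1<n_2<\dots$ and all real $c_k$,
$$
\Big\|\sup_N\Big|\sum_{k\le N}c_kf(n_kx)\Big|\,\Big\|^2\ll V^2\sum_kc_k^2(\log\log k)^2.
$$}

\noindent{\bf Proof.}
We may assume that $V=1$ and, by monotone convergence, that only finitely many $c_k$ are non-zero. Then $f=2\,{\rm Re}\,g$ a.e., where $g(x)=\sum_{j\ge1}\alpha_je(jx)$ and $|\alpha_j|\le1/j$. It suffices to prove the inequality for $g$.

For each $q$, every $j\ge1$ is uniquely of the form $a$ or $ab$ with $a\in A_q$, $b\in B_q$. Hence
\begin{equation}\label{split}
g(x)=\sum_{a\in A_q}\frac1a\,h_{q,a}(ax),\qquad h_{q,a}(x)=a\alpha_ae(x)+\sum_{b\in B_q}a\alpha_{ab}e(bx).
\end{equation}
Each $h_{q,a}$ has the form required of $h_q$ in Lemma 2. The first series in (\ref{split}) converges absolutely in $L^2$ and a.e., because $\|h_{q,a}\|\le2$ and
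$$
Z_q:=\sum_{a\in A_q}\frac1a=\prod_{p\le q^6}(1-1/p)^{-1}\ll\log2q.
$$

On an auxiliary probability space take independent random variables $\nu_p$, indexed by the primes, with $P(\nu_p=i)=(1-1/p)p^{-i}$ for $i\ge0$. Set $\xi_q=\prod_{p\le q^6}p^{\nu_p}$. Then
$$
\xi_1\le\xi_2\le\dots,\qquad P(\xi_q=a)=\frac1{aZ_q}\quad(a\in A_q),
$$
and (\ref{split}) says that $g(x)=Z_q\,\E\,h_{q,\xi_q}(\xi_qx)$ a.e. We apply this to the $k$-th term with $q=q(k)$. Writing $h_q=h_{q,\xi_q}$ and $m_k=\xi_{q(k)}n_k$, we get for a.e.\ $x$
$$
\sup_N\Big|\sum_{k\le N}c_kg(n_kx)\Big|\le\E\,\sup_N\Big|\sum_{k\le N}c_kZ_{q(k)}\,h_{q(k)}(m_kx)\Big|.
$$
Only finitely many $\nu_p$ are involved, so the expectation is a countable convex combination. For every outcome the sequence $(m_k)$ is strictly increasing. By the triangle inequality and Lemma 2, the right side therefore has norm $\ll(\sum c_k^2Z_{q(k)}^2)^{1/2}$. Since $Z_{q(k)}\ll\log\log k$, the lemma is proved. \hfill$\square$

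\bigskip\noindent
{\bf Proof of Theorem 1.}
We construct the divergent series first. For an integer $y\ge3$ put $M=(y!)^y$ and $R=M^8$, let $\tau$ be the number of divisors of $M$, and set
$$
F(x)=\sum_{n\mid M}\psi(nx).
$$
Recall that $\psi(x)=-\sum_{j\ge1}(\pi j)^{-1}\sin2\pi jx$ a.e. If $m$ divides $M$ and is a multiple of $y!$, then the coefficient of $\sin2\pi mx$ in $F$ has modulus $\pi^{-1}\sum_{j\mid m}1/j\ge\pi^{-1}\log y$. Writing $y!=\prod p^{v_p}$, the proportion of such $m$ among the divisors of $M$ is
$$
\prod_{p\le y}\frac{(y-1)v_p+1}{yv_p+1}\ge\Big(1-\frac1y\Big)^y\ge\frac14.
$$
So Parseval's formula gives $\|F\|^2\ge\tau(\log y)^2/80$.

We have $|F|\le M/2$, and the variation of $F$ on $[0,1]$ is at most $2M^2$. Thus $H=F^2-\|F\|^2$ satisfies (\ref{f}) and has variation at most $2M^3$. By Lemma 3,
$$
\Big\|\frac1R\sum_{R<\ell\le2R}H(\ell x)\Big\|\ll\frac{M^3\log\log2R}{\sqrt R}\to0\qquad(y\to\infty).
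$$
By Chebyshev's inequality there are sets $E_y\subset(0,1)$, whose measure $|E_y|$ tends to $0$, such that
\begin{equation}\label{square}
\sum_{R<\ell\le2R}F(\ell x)^2\ge\frac R2\|F\|^2\ge\frac{R\tau(\log y)^2}{160}\qquad\text{for }x\in(0,1)\setminus E_y.
\end{equation}

Let $\e_1,\e_2,\dots$ be independent random signs, each equal to $\pm1$ with probability $1/2$. Put $J_y=(R,2RM]$ and
$$
S_y(x)=\frac1{\sqrt{R\tau}\,\log y}\sum_{R<\ell\le2R}\e_\ell\sum_{n\mid M}\psi(n\ell x)=\sum_{k\in J_y}c_k\psi(kx),
$$
where the $c_k$ are defined by collecting the terms with $n\ell=k$. There are $R\tau$ pairs $(\ell,n)$, and pairs with the same product have different $\ell$. Hence
\begin{equation}\label{coef}
\E\sum_{k\in J_y}c_k^2=(\log y)^{-2}.
\end{equation}
For $x\notin E_y$, (\ref{square}) gives $\E S_y(x)^2\ge1/160$. Any linear combination $S$ of the signs satisfies $\E S^4\le3(\E S^2)^2$, and so $P(S^2\ge\frac12\E S^2)\ge1/12$ by the Paley--Zygmund inequality \cite[Chapter 1]{ka}. Thus
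\begin{equation}\label{large}
P\big(|S_y(x)|\ge1/20\big)\ge1/12\qquad\text{for }x\in(0,1)\setminus E_y.
\end{equation}

Since $M\le y^{y^2}$, we have $\log\log k\ll\log y$ on $J_y$, whence $\max_{k\in J_y}w(k)=o((\log y)^2)$. Choose $y_1<y_2<\dots$ such that the intervals $J_{y_s}$ are disjoint and
$$
|E_{y_s}|\le2^{-s},\qquad\max_{k\in J_{y_s}}w(k)\le2^{-s}(\log y_s)^2.
$$
Define $c_k$ as above on these intervals, and let $c_k=0$ elsewhere. By (\ref{coef}), $\sum c_k^2w(k)$ has expectation at most $1$, so it is almost surely finite. Almost every $x$ belongs to only finitely many $E_{y_s}$. For such an $x$ the variables $S_{y_s}(x)$ are independent, since they involve disjoint sets of signs. By (\ref{large}) and the Borel--Cantelli lemma, almost surely $|S_{y_s}(x)|\ge1/20$ for infinitely many $s$. By Fubini's theorem we can fix the signs so that this holds for a.e.\ $x$ and $\sum c_k^2w(k)<\infty$. Each $S_{y_s}(x)$ is a block of consecutive terms of $\sum c_k\psi(kx)$, so this series diverges a.e.

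Now assume (\ref{cond}). For every $K$, the oscillation at infinity of the partial sums of (\ref{series}) is at most
$$
2\sup_{N>K}\Big|\sum_{K<k\le N}c_kf(n_kx)\Big|.
$$
By Lemma 3 the norm of this function tends to $0$ as $K\to\infty$. Hence the oscillation vanishes a.e., that is, (\ref{series}) converges a.e. \hfill$\square$

\bigskip\noindent
{\bf Proof of Theorem 2.}
The sequence $b_k=\sqrt k\,\varphi(k)\log\log k$ increases to infinity, and $c_k=1/b_k$ satisfies (\ref{cond}). So $\sum f(n_kx)/b_k$ converges a.e.\ by Theorem 1, and Kronecker's lemma gives the assertion. \hfill$\square$

\end{document}
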